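\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LIST}{\mathbf{LIST}}
\newcommand{\SHRINK}{\mathbf{SHRINK}}
\newcommand{\SPLIT}{\mathbf{SPLIT}}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Deterministic enumeration of witnesses in almost linear time and polynomial space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

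\begin{abstract}
Suppose that a universe of $n$ elements contains $N$ witnesses, each of size exactly $k$, and that an oracle tells us whether a given subset contains one. Meeks gave a randomised algorithm that lists the witnesses in expected time $2^{O(k)} \cdot poly(n) \cdot N$, and asked whether the randomness can be removed and whether the wait between outputs can be bounded. For every fixed $\epsilon>0$, we give a deterministic algorithm that uses polynomial space and produces its first $i$ witnesses in time $i^{1+\epsilon} \cdot poly(n)$. These bounds hold for all $k$ and do not depend on it. We also give two deterministic algorithms with fpt delay: one has single-exponential dependence on $k$, and the other uses polynomial space. As an application, the witnesses can be counted exactly in deterministic polynomial time whenever there are polynomially many.
\end{abstract}

\section{Introduction}

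In a \emph{$k$-witness problem} we are given a universe $U$ of $n$ elements, and certain $k$-element subsets of $U$ are designated as witnesses. The vertex sets of the $k$-vertex paths, cycles or cliques in a graph are familiar examples. A decision algorithm for such a problem can often be run on any induced sub-instance, and it then supplies the following \emph{inclusion oracle}.

\medskip\noindent
\textbf{INC-ORA($X$)}\\
\indent\textit{Input:} $X \subseteq U$\\
\indent\textit{Output:} 1 if $X$ contains a witness, and 0 if it does not.
\medskip

One witness can be extracted with $O(k \log n)$ calls to this oracle \cite{BKK}. Listing all $N$ witnesses is harder, because a query can forbid an element but cannot insist on one. Indeed, there are problems in FPT for which it is W[1]-hard to decide whether some witness contains a given element \cite{Meeks}. The main theorem of Meeks \cite[Theorem 1.1]{Meeks} overcomes this with a randomised algorithm, which makes $2^{O(k)} \log^2 n \cdot N$ oracle calls in expectation, runs in expected time $2^{O(k)} n^{O(1)} N$, and uses space $e^{k+o(k)}n^{O(1)}$.\footnote{The factor stated in \cite{Meeks} is $e^{k+o(k)}$. The proof there bounds the expected number of search tree nodes by $e^{k+o(k)}\log^2 n \cdot N$ and allows up to $2^k$ calls at each node. Our proof of Theorem \ref{thm:delay}(a) gives the same two bounds in the worst case.} She asked whether the algorithm can be derandomised, and whether one can obtain incremental-fpt time or fpt delay, even in expectation.

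The same task is studied in learning theory, as the problem of learning a hidden uniform hypergraph. Angluin and Chen \cite{AC} gave a randomised algorithm with $2^{4k} N \cdot poly(k,\log n)$ queries. Their method is to cover the $k$-sets not yet known to be edges by sets that contain no known edge. The deterministic algorithms of Abasi, Bshouty and Mazzawi \cite{ABM} and of Chang, Fu and Shih \cite{CFS} have query bounds in which the exponent of $N$ is about $k/2$.

The closest work to ours is a recent theorem of Ezra, Feldman, Molina and Schlesinger \cite[Theorem 3.14]{EFMS}. They find a minimum-weight edge of a hidden hypergraph deterministically, in time polynomial in the input size and the number of edges. In a uniform hypergraph, assigning weight $0$ to the elements of a set $Y$ and weight $1$ to all others reveals whether some witness contains $Y$. Backtracking therefore turns their theorem into a deterministic enumeration algorithm whose running time is some polynomial in $n$ and $N$. Their method retains the edges it has found, and runs a covering construction afresh in each of up to $N$ rounds.

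Our main result brings the exponent of $N$ arbitrarily close to $1$, and at the same time removes the dependence of the space on $N$. Throughout, an oracle call counts as one step.

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there are a constant $c$ and a deterministic algorithm with the following properties, for all $n>k\geq 1$. Given an inclusion oracle, the algorithm outputs every witness exactly once and uses space at most $n^c$. For every $i \geq 1$, it has either output $i$ witnesses or halted after
\[ i^{1+\epsilon} \cdot n^{c} \]
steps. In particular, if an oracle call takes time $g(k)\cdot n^{O(1)}$, the total running time is $g(k) \cdot n^{O(1)} \cdot (N+1)^{1+\epsilon}$.
\end{thm}

The exponent $1+\epsilon$ cannot be taken below $1$, because the witnesses must be written down. When $k$ is small and $N$ is very large, the factor $N^{\epsilon}$ may exceed $2^{O(k)}$. Our second result deals with this range.

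\begin{thm}\label{thm:delay}
Given an inclusion oracle, the witnesses can be listed deterministically and without repetition
\begin{enumerate}[label=(\alph*)]
\item with delay $2^{O(k)} n^{O(1)}$, using at most $1+(2e)^{k+o(k)} \log^2 n \cdot N$ oracle calls;
\item with delay $k^{O(k^2)} n^{O(1)}$, using space $n^{O(1)}$.
\end{enumerate}
\end{thm}

These theorems answer the questions of Meeks stated above. They stop short of deterministic polynomial delay for unrestricted $k$, which we leave open.

Section \ref{sec:prelim} fixes terminology. In Section \ref{sec:algorithm} we derive Theorem \ref{thm:main} from a splitting theorem, which is the technical core of the paper and is proved in Section \ref{sec:split}. Theorem \ref{thm:delay} is proved in Section \ref{sec:delay}, and Section \ref{sec:counting} treats counting.

\section{Parameterised enumeration and notation}
\label{sec:prelim}

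The \emph{delay} of an enumeration algorithm is the longest time it spends before its first output, between consecutive outputs, or after its last output. Following \cite{CMMSV}, an algorithm is \emph{delay-fpt} if its delay is at most $f(k)n^{O(1)}$ for a computable function $f$, and \emph{incremental-fpt} if the wait after the $i^{th}$ output is at most $f(k)(n+i)^{O(1)}$. Thus Theorem \ref{thm:main} gives incremental polynomial time, and Theorem \ref{thm:delay} gives delay-fpt algorithms.

We assume that $1 \leq k<n$ and write $\cW$ for the family of all witnesses. Other families may have repeated members, which are counted with multiplicity. For a family $H$ and a set $Y$, let $H[Y]$ consist of the members of $H$ that are contained in $Y$. A \emph{counting query} to $H$ specifies a property of $k$-sets, decidable in polynomial time without the oracle, and returns the number of members of $H$ with that property. We always have $|H| \leq 2^{n+1}$, so the answers have $O(n)$ bits.

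We use the universal hash functions of Carter and Wegman \cite{CW}. Let $P>n$ be prime and regard $U$ as a subset of $\ZZ_P$. For uniformly random $a \neq 0$ and $b$ in $\ZZ_P$, the map $u \mapsto ((au+b) \bmod P) \bmod m$ gives two distinct elements the same value with probability at most $1/m$.

\section{The deterministic enumeration algorithm}
\label{sec:algorithm}

The algorithm explores a search tree whose nodes are subsets of $U$. The children of a node are supplied by the following theorem. They must cover every $k$-set, since any $k$-set could be an undiscovered witness, and they should duplicate the known witnesses as little as possible.

\begin{thm}\label{thm:split}
Fix $\epsilon \in (0,1]$. There is a deterministic polynomial-time procedure $\SPLIT(X,H)$ which takes a set $X \subseteq U$ with $|X|>k$, makes counting queries to a nonempty family $H$ of $k$-subsets of $X$, and returns a list $\cY$ of subsets of $X$ such that every $k$-subset of $X$ lies in a member of $\cY$, and
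\begin{equation}\label{eq:split}
\sum_{Y \in \cY,\ |Y|>k} |H[Y]|^{1+\epsilon} \leq \tfrac12 |H|^{1+\epsilon}.
\end{equation}
\end{thm}

Fix $\epsilon\in(0,1]$, and let $n^{c_0}$ bound the running time of $\SPLIT$. By \eqref{eq:split}, every member of $\cY$ is a proper subset of $X$.

Two further ideas are needed. First, we search depth first and split a node only when we reach it. A newly found witness may be badly distributed among the nodes waiting on the stack, but there are few of these, and all later splits take it into account. Secondly, we do not store the known witnesses. We store a few sets containing them, and regenerate the witnesses by recursive calls.

Let $r \geq n$ be an integer, to be chosen as a fixed power of $n$. For each $j \geq 0$ we construct two procedures.

\medskip\noindent
$\LIST_j(X)$\\
\indent\textit{Input:} $X \subseteq U$\\
\indent\textit{Output:} ``large'' if $|\cW[X]|>r^j$; otherwise each member of $\cW[X]$, once.

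\medskip\noindent
$\SHRINK_j(X)$\\
\indent\textit{Input:} $X \subseteq U$ with $|\cW[X]|>r^j$\\
\indent\textit{Output:} A set $K \subseteq X$ with $r^j/n < |\cW[K]| \leq r^j$.
\medskip

Witnesses are passed to the caller one at a time. Every $\LIST_j$ begins with an oracle call, and returns at once if its input contains no witness. Otherwise, $\LIST_0(X)$ extracts a witness $W$ and queries $X \setminus \{u\}$ for each $u \in W$. It reports ``large'' if any answer is 1, and outputs $W$ if none is.

To implement $\SHRINK_j$, consider the elements of $X$ in turn, and delete an element whenever $\LIST_j$ reports that the remaining set is still large. The final set $X^*$ contains more than $r^j$ witnesses, whereas each $X^* \setminus \{u\}$ with $u\in X^*$ contains at most $r^j$. As $|X^*|>k$, every witness in $X^*$ lies in one of these subsets. Hence one of them contains more than $r^j/n$ witnesses, and we return it. This takes at most $2n$ calls to $\LIST_j$.

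Algorithm \ref{alg:list} builds $\LIST_{j+1}$ from $\LIST_j$. It maintains a list $\cK$ of sets, and $H$ always denotes the union, \emph{with multiplicity}, of the families $\cW[K]$ for $K \in \cK$. To answer a counting query to $H[X]$, we run $\LIST_j(X \cap K)$ for each $K \in \cK$ and test the outputs as they arrive. None of these calls reports ``large''.

\begin{algorithm}[ht]
\lIf{$\textup{\textbf{INC-ORA}}(X_0)=0$}{return}
Set $m=r^j$, let $\cK$ and $\cL$ be empty lists, and start a stack with $X_0$\;
\While{the stack is not empty}{
  Pop a set $X$\;
  \eIf{$\LIST_j(X)$ does not report ``large''}{
    Append $X$ to $\cL$\;
  }{
    \lIf{$|H[X]|<m/(2n)$}{append $\SHRINK_j(X)$ to $\cK$}
    \lIf{$|H|>2rm$}{report ``large'' and return}
    Push the members of $\SPLIT(X,H[X])$\;
  }
}
Run $\LIST_j$ on each member of $\cL$, ignoring witnesses contained in an earlier member, and count the remaining outputs\;
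If the count exceeds $rm$, report ``large''; otherwise repeat the previous line, this time outputting the witnesses counted\;
\caption{The procedure $\LIST_{j+1}(X_0)$.}
\label{alg:list}
\end{algorithm}

\subsection{Correctness of the algorithm}

\begin{lma}\label{lma:correct}
Each $\LIST_j$ meets its specification. Throughout Algorithm \ref{alg:list} we have $|H| \leq 3M$, where $M=\min\{|\cW[X_0]|,rm\}$.
\end{lma}
\begin{proof}
The procedure $\LIST_0$ is correct because any witness other than $W$ omits an element of $W$. Assume that $\LIST_j$ is correct.

A set $K \subseteq X$ appended to $\cK$ contains more than $m/n$ witnesses, of which fewer than $m/(2n)$ already belong to $H$. At least half are therefore new, and so $|H| \leq 2|\cW[X_0]|$ at all times. This justifies a report of ``large'' from within the loop. Each appended set adds at most $m$ members to $H$, so also $|H| \leq 2rm+m$. Hence $|H| \leq 3M$.

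A set $X$ is split only if it contains at least two witnesses, so that $|X|>k$, and at that moment $|H[X]| \geq m/(2n)>0$. The call to $\SPLIT$ is thus valid. Since it returns proper subsets, the loop terminates. By the covering property, between iterations every witness in $X_0$ lies in a set on the stack or in $\cL$. The last two lines therefore count or output it exactly once, at the first member of $\cL$ that contains it.
\end{proof}

\subsection{Running time}

\begin{lma}\label{lma:time}
There is a constant $c_1\geq 1$, depending on $\epsilon$ but not on $r$ or $j$, such that whenever $\cW[X] \neq \emptyset$ the call $\LIST_j(X)$ takes at most $\tau_j \min\{|\cW[X]|,r^j\}$ steps, where
\[ \tau_j = n^{c_1} r^2 \, (n^{c_1} r^{\epsilon})^j . \]
\end{lma}
\begin{proof}
The case $j=0$ is clear. Assume the bound for $j$ and consider Algorithm \ref{alg:list}. In this proof, the exponents in $n^{O(1)}$ depend only on $\epsilon$. If $|\cW[X_0]| \leq m$, the algorithm just runs $\LIST_j(X_0)$ three times, so assume that $M \geq m$.

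Call a set \emph{pending} if it is on the stack or is being processed. The search tree has depth less than $n$, so at most $n^{c_0+1}$ sets are pending at any time. Consider the potential
\[ \Phi=\sum_{X \text{ pending},\ |X|>k} |H[X]|^{1+\epsilon}, \]
which is initially $0$. Adding one member to $H$ raises each term by at most $2(3M)^{\epsilon}$. The total increase in $\Phi$ is therefore at most $2n^{c_0+1}(3M)^{1+\epsilon}$.

Write $h_X$ for the value of $|H[X]|$ when $X$ is split. By \eqref{eq:split}, this split lowers $\Phi$ by at least $\frac12 h_X^{1+\epsilon} \geq \frac12 h_X (m/(2n))^{\epsilon}$. Since $\Phi \geq 0$ and $M \leq rm$, we obtain
\begin{equation}\label{eq:volume}
\sum_{X \text{ split}} h_X \leq 12\, n^{c_0+1} M \left(\frac{6nM}{m}\right)^{\epsilon} \leq 72\, n^{c_0+2} r^{\epsilon} M .
\end{equation}
Each $h_X$ is at least $m/(2n)$, so the number of sets ever pushed is at most $n^{O(1)}r^{\epsilon}M/m$. In particular $|\cL| \leq n^{O(1)}r^2$. We also have $|\cK| \leq 3rn$, by Lemma \ref{lma:correct}.

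Apart from counting queries, each set pushed causes $O(n)$ calls to $\LIST_j$. Each of these takes at most $\tau_j m$ steps and has at most $m$ outputs, and comparing one output with $\cL$ takes $n^{O(1)}r^2 \leq n^{O(1)}\tau_j$ steps. The total cost of this work is $n^{O(1)} r^{\epsilon}\tau_j M$.

A counting query to $H[X]$ takes at most $(\tau_j+n^{O(1)})|H[X]|+n^{O(1)}|\cK|$ steps, because $\sum_{K \in \cK}|\cW[X \cap K]|=|H[X]|$. For a set $X$ that is split, this is at most $n^{O(1)}\tau_j h_X$, and there are $n^{O(1)}$ such queries. By \eqref{eq:volume}, their total cost is also $n^{O(1)} r^{\epsilon}\tau_j M$. An early return accounts for one further query, of cost $n^{O(1)}\tau_j M$. The lemma follows when $c_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r=n^{\lceil c_1/\epsilon \rceil}$, so that $\tau_j \leq r^{3+2\epsilon j}$. We proceed in rounds $j=0,1,\ldots$. If $\LIST_j(U)$ reports ``large'', put $U_j=\SHRINK_j(U)$; otherwise put $U_j=U$. Run $\LIST_j(U_j)$ and output the witnesses that lie in none of $U_0,\ldots,U_{j-1}$. Stop if $U_j=U$. As $N \leq r^k$, this happens by round $k$, and every witness is output exactly once.

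After round $j$ we have either stopped or output more than $r^j/n$ witnesses. Given $i$, let $j$ be least with $r^j \geq ni$, so that $r^j \leq rni$. The rounds up to $j$ take $n^{O(1)}\tau_j r^j \leq n^{O(1)} i^{1+2\epsilon}$ steps. Replacing $\epsilon$ by $\epsilon/2$ gives the stated time bound.

At most one call is active at each of the at most $k+1$ levels of the recursion. Such a call stores its stack, the lists $\cK$ and $\cL$, and the workspace of $\SPLIT$. All of these have size polynomial in $n$ and $r$, and hence polynomial in $n$.
\end{proof}

\section{Splitting a set}
\label{sec:split}

We now prove Theorem \ref{thm:split}. All sets in this section are subsets of $X$, and all algorithms are deterministic and access $H$ only by counting queries. Let $\mu$ be the distribution of a uniformly random member of $H$. We refer to probabilities under $\mu$ as \emph{masses}, and write $\mu[Y]=|H[Y]|/|H|$. The distance between $k$-sets is $\Delta(S,W)=|S \setminus W|=\frac12|S \triangle W|$, and $B(S,\rho)$ is the closed ball of radius $\rho$ about $S$.

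The construction rests on the following observation. Suppose that the set $S$ to be covered is at distance $d$ from a known $k$-set $Z$. Delete one random element of $Z$, and delete each element outside $Z$ with probability about $1/d$. A $k$-set at distance $xd$ from $Z$ survives with probability about $(d/k)\,xe^{-x}$, which is largest when $x=1$. So no member of $H$ is much more likely to survive than $S$. We will find a short list of suitable centres $Z$, and then derandomise repeated deletions of this kind with little loss. Trying known edges as reference points for a covering also appears in \cite{EFMS}, and sampling around the points of a net is used for nearest-neighbour reconstruction in \cite{BRS}.

We need two standard tools. First, suppose that $m$ events each have probability $p$, and that any two occur together with probability at most $p^2$. The number $T$ that occur satisfies $\EE[T^2] \leq mp+(mp)^2$, so the union bound and the Cauchy--Schwarz inequality give
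\begin{equation}\label{eq:miss}
1-mp \leq \PP[T=0] \leq \frac{1}{1+mp}.
\end{equation}

Secondly, for every $P$ there is an explicit $8$-regular multigraph on $\ZZ_P^2$ whose nontrivial eigenvalues have absolute value at most $5\sqrt2$. This is the Margulis--Gabber--Galil expander; see \cite[Theorem 8.2]{HLW}. A fixed power of it is a $D$-regular multigraph $G_P$, with $D$ an absolute constant, whose transition matrix $A$ has nontrivial eigenvalues of absolute value at most $1/32$. It has the following well-known properties.
\begin{enumerate}[label=(E\arabic*)]
\item If $F \subseteq \ZZ_P^2$ has density at most $1/32$, a random walk from a uniform starting vertex is in $F$ at each of $L$ prescribed distinct times with probability at most $16^{-L}$.
\item If $F$ has density at least $1/2$, at most a quarter of the vertices have no neighbour in $F$.
\end{enumerate}
For (E1), note that $\|\Pi A^j \Pi\| \leq 1/32+1/32$ for $j \geq 1$, where $\Pi$ is the coordinate projection onto $F$. For (E2), the expander mixing lemma shows that the densities of two sets with no edge between them have product at most $32^{-2}$.

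\subsection{Finding centres}

The family in the next lemma is a density net in the sense of \cite{CDG}. To find it using counting queries alone, we use coordinate sampling, as in locality-sensitive hashing \cite{IM}.

\begin{lma}\label{lma:centres}
There is an absolute constant $\kappa \in \mathbb{N}$ with the following property. Given an integer $0 \leq \rho \leq k$ and $\delta \in (0,1]$, we can find in time $poly(n/\delta)$ a family $\cZ(\delta,\rho)$ of at most $1/\delta$ sets of size $k$, such that every $k$-set $S$ with $\mu(B(S,\rho)) \geq \delta$ is within distance $\kappa\rho$ of one of them.
\end{lma}
\begin{proof}
For $R \subseteq X$, an \emph{$R$-class} consists of the members of $H$ having a given intersection with $R$. All $R$-classes of mass at least $\gamma$ can be found with $O(n/\gamma)$ counting queries: expose the elements of $R$ one at a time, and at each stage retain only the at most $1/\gamma$ classes of mass at least $\gamma$. Taking $R=X$ and $\gamma=\delta$ settles the case $\rho=0$.

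Let $\rho \geq 1$. Choose a prime $P \in (32n,64n]$ and regard $X$ as a subset of $\ZZ_P$. For $v=(a,b) \in \ZZ_P^2$, put
\[ R_v=\{u \in X : (au+b) \bmod P < \lceil P/(32\rho) \rceil\}. \]
For uniform $v$, the elements of $X$ belong to $R_v$ pairwise independently, with a common probability between $1/(32\rho)$ and $1/(16\rho)$. Let $L$ be least with $4^{-L} \leq \delta/6$, and put $\gamma=4^{-L-1}\delta$.

For every walk $v_1,\ldots,v_{2L}$ in $G_P$ and every $I \subseteq [2L]$ of size $L$, let $R_I=\bigcup_{i \in I}R_{v_i}$, and find the $R_I$-classes of mass at least $\gamma$. For each such class, form the set of elements lying in more than half of its members, and then add or delete as few elements as possible to obtain a $k$-set. Call these $k$-sets \emph{candidates}. They are computed in time $poly(n/\delta)$.

Suppose that $\mu(B(S,\rho)) \geq \delta$. We claim that some candidate is within distance $4096\rho$ of $S$. Call $W$ \emph{near} if $\Delta(W,S) \leq \rho$ and \emph{far} if $\Delta(W,S)>512\rho$, and say that $W$ \emph{agrees at $v$} if $R_v \cap (W \triangle S)=\emptyset$. By \eqref{eq:miss}, a near set agrees at a uniform $v$ with probability at least $7/8$, and a far set does so with probability at most $1/33$.

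Choose the walk at random. Let $a_I$ and $f_I$ be the masses of the near and far sets, respectively, that agree at $v_i$ for all $i \in I$. By Markov's inequality, each near set agrees at $L$ or more positions with probability at least $3/4$, so $\EE\sum_I a_I \geq 3\delta/4$. By (E1), $\EE\sum_I f_I \leq 4^L16^{-L} \leq \delta/6$. Hence $\EE\sum_I(a_I-3f_I) \geq \delta/4$, and there are a walk and a set $I$ with $a_I-3f_I \geq \gamma$.

The $R_I$-class with intersection $S\cap R_I$ then has mass at least $\gamma$, and at most a quarter of its members are far. Let $Z$ be its majority set. Each $u \in Z \triangle S$ lies in $W \triangle S$ for at least half of the members $W$ of the class, so at least a quarter of the members have this property and are not far. Summing over $u$ gives $|Z \triangle S|/4 \leq 1024\rho$. Adjusting the size of $Z$ changes at most $|Z \triangle S|$ further elements, and the claim follows.

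Put $\rho'=4097\rho$. Among the candidates $Z$ with $\mu(B(Z,\rho')) \geq \delta$, greedily choose a maximal family with pairwise distances greater than $2\rho'$. The corresponding balls are disjoint, so the family has at most $1/\delta$ members. The candidate given by the claim is eligible, so $S$ is within distance $3\rho'$ of a chosen set. Thus $\kappa=3 \cdot 4097$ suffices.
\end{proof}

\subsection{Covering a sphere}

Fix a $k$-set $Z$ and an integer $1 \leq d \leq k$. Our aim is to cover the $k$-sets at distance exactly $d$ from $Z$. Define the \emph{shell}
\[ \Sigma(Z,d)=\{W : d/2<\Delta(W,Z)<4d\}. \]
We begin by realising the random deletion on a small sample space.

\begin{lma}\label{lma:move}
Fix an integer $t \geq 2$. There is a prime $Q$, depending only on $n$ and $t$ and satisfying $tn < Q \leq n^{O(1)}$, for which we can compute in polynomial time sets $(Y_\omega)_{\omega \in \ZZ_Q}$ and a rational $\beta \in [n^{-O(1)},1]$ with the following properties. For uniform $\omega$ and all $k$-sets $S,W,W'$, not necessarily distinct,
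\begin{enumerate}[label=(\roman*)]
\item $\PP[S \subseteq Y_\omega] \geq \beta/4$ if $\Delta(S,Z)=d$;
\item $\PP[W \subseteq Y_\omega] \leq (8/9)^t \beta$ if $W \notin \Sigma(Z,d)$;
\item $\PP[W \cup W' \subseteq Y_\omega] \leq \left(1+\frac{\Delta(W,W')}{2d}\right)^{-t}\beta$.
\end{enumerate}
\end{lma}
\begin{proof}
To draw a \emph{sample}, take a Carter--Wegman map to $\ZZ_{td}$, defined using a prime in $(tn,2tn]$, and select the elements of $X \setminus Z$ that it sends to an independent uniform value. Each element of $X \setminus Z$ is selected with probability $1/(td)$, and any two with probability at most $1/(td)^2$. A \emph{round} deletes one uniformly random element of $Z$ and $t$ independent samples. Put $\beta_0=(1-1/t)^{t-1}d/k$.

By \eqref{eq:miss}, a $k$-set at distance $d$ from $Z$ survives a round intact with probability at least $(d/k)(1-1/t)^t=(1-1/t)\beta_0$.

Now let $A$ be a set with $|A|=k+ud$ and $|Z \setminus A|=xd$, where $u,x \geq 0$. Then $|A \setminus Z|=(x+u)d$. Write $y=x(t-1)/(t+u)$. By \eqref{eq:miss}, the probability that $A$ survives a round is at most
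\begin{align*}
\frac{xd}{k}\left(1+\frac{x+u}{t}\right)^{-t}
&= \beta_0 \left(1+\frac ut\right)^{1-t} y \left(1+\frac{y-1}{t}\right)^{-t} \\
&\leq \beta_0 \cdot \frac{1}{1+u/2}\cdot\frac{4y}{(1+y)^2}.
\end{align*}
Here we used Bernoulli's inequality twice, in the forms $(1+u/t)^{t-1} \geq 1+u/2$ and $(1+(y-1)/t)^{t/2} \geq (1+y)/2$. The last factor is at most $1$. If $A$ is a $k$-set outside the shell, then $u=0$ and either $y \leq 1/2$ or $y \geq 2$, so this factor is at most $8/9$. If $A=W \cup W'$, then $u=\Delta(W,W')/d$.

Perform $t$ independent rounds, and list the surviving subset of $X$ for each of the $Q_0$ equally likely outcomes. We have $Q_0 \leq (n(2tn)^{3t})^t$; let $Q$ be the least prime exceeding this upper bound. Pad the list with empty sets to length $Q$, and put $\beta=\beta_0^t Q_0/Q$. Since $(1-1/t)^t \geq 1/4$, properties (i)--(iii) follow.
\end{proof}

The next lemma is a hitting set for combinatorial rectangles, in the spirit of \cite{LLSZ}. Its important feature is that each level loses only an absolute constant factor, however small $\beta$ is.

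\begin{lma}\label{lma:forest}
Let $Q \geq 5$ be prime, $\beta \in (0,1]$ and $L \geq 1$. There is a forest of depth $L$ with $Q^2$ roots and with edges labelled by $\ZZ_Q$, in which each node has at most $17D/\beta$ children, with the following property. For any sets $F_1,\ldots,F_L \subseteq \ZZ_Q$ of density at least $\beta/4$, some path of length $L$ from a root has its $j^{th}$ label in $F_j$ for every $j$. The children of a node can be computed in time $poly(Q/\beta)$.
\end{lma}
\begin{proof}
Each node has a \emph{state} in $\ZZ_Q^2$, and there is one root for each state. Put $m=\lceil 16/\beta \rceil$. A node of depth less than $L$ with state $(a,b)$ has one child for each pair consisting of an integer $0 \leq i<m$ and a neighbour $v$ of $(a,b)$ in $G_Q$. This child has state $v$, and the edge leading to it has label $a+ib$.

For each $j$, at most a quarter of the states offer no label in $F_j$. If $m \leq Q$, this follows from \eqref{eq:miss}, since the labels of a random state are uniform and pairwise independent. If $m>Q$, every state with $b \neq 0$ offers all labels.

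Let $V_j$ be the set of states from which a path can be continued from depth $j$ to depth $L$ with labels in $F_{j+1},\ldots,F_L$. Then $V_L=\ZZ_Q^2$. A state belongs to $V_{j-1}$ if it offers a label in $F_j$ and has a neighbour in $V_j$. By (E2) and downward induction, every $V_j$ has density at least $1/2$. In particular, $V_0 \neq \emptyset$.
\end{proof}

Combining the two lemmas gives a cover of the sphere. Each set in the cover either has very small mass, or has almost all of its mass in one small ball.

\begin{lma}\label{lma:sphere}
Fix positive integers $\alpha$ and $s$. There is an integer $\Gamma$, depending only on $n,\alpha,s$ and satisfying $sn \leq \Gamma \leq n^{O(1)}$, with the following property. Put $\delta=\Gamma^{-s}$, and call $Y$ \emph{heavy} if $\mu[Y]>\delta$. We can compute in polynomial time a list $\cC=\cC(H,Z,d)$ such that every $k$-set at distance $d$ from $Z$ lies in a member of $\cC$, and
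\begin{enumerate}[label=(\alph*)]
\item $\sum_{Y \in \cC}\mu[Y] \leq \Gamma$;
\item $\sum_{Y \in \cC \text{ heavy}}\mu[Y] \leq \Gamma\, \mu(\Sigma(Z,d))$;
\item each heavy $Y \in \cC$ is supplied with a $k$-set $Z_Y$ such that the members of $H[Y]$ outside $B(Z_Y,d/\alpha)$ have mass at most $\delta$.
\end{enumerate}
\end{lma}
\begin{proof}
Put $C=68D$ and $\eta=(8C)^{-2s-1}$. Choose a constant integer $t \geq \max\{2,s\}$ so large that
\[ (8/9)^t \leq \eta \qquad\text{and}\qquad \left(1+\frac{1}{2\alpha(\kappa+1)}\right)^{-t} \leq \eta . \]
Take $Q$, $\beta$ and $(Y_\omega)$ from Lemma \ref{lma:move}, and set $L=\lceil \log_2 Q\rceil$ and $\Gamma=2Q^2C^L$. Then $sn \leq \Gamma \leq (8C)^L = n^{O(1)}$, and so $\eta^L \leq \delta^2/\Gamma$.

We first mark certain pairs, as a computable substitute for the pairs that are far apart. Let $\delta'=\delta^2/(2\Gamma)$ and $\rho=\lfloor d/(\alpha(\kappa+1)) \rfloor$, and compute $\cZ(\delta',\rho)$. The \emph{anchor} of $W \in H$ is the first member of this family within distance $\kappa\rho$ of $W$, if there is one. An ordered pair $(W,W')$ of members of $H$ is \emph{marked} unless $W$ has an anchor and $W'$ is within distance $d/\alpha$ of that anchor.

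Let $\pi[Y]$ be the $\mu \times \mu$ mass of the marked pairs with both sets inside $Y$. We can compute $\pi[Y]$ from counting queries, since it equals $\mu[Y]^2$ minus one product of two masses for each anchor. For every $W \in H$,
\begin{equation}\label{eq:close}
\mu\{W' : (W,W') \text{ is marked and } \Delta(W,W') \leq \rho\} \leq \delta'.
\end{equation}
Indeed, if $W$ has an anchor there is no such $W'$, because $(\kappa+1)\rho \leq d/\alpha$. If it has none, Lemma \ref{lma:centres} gives $\mu(B(W,\rho))<\delta'$.

We now attach sets to the forest of Lemma \ref{lma:forest}, using shifts $\sigma_1,\ldots,\sigma_L \in \ZZ_Q$ chosen below. Each root receives $X$. If a node of depth $j-1$ has the set $Y$, its child along an edge labelled $\ell$ receives $Y \cap Y_{\ell+\sigma_j}$. We generate the children of a node only when its set is heavy and its depth is less than $L$. The list $\cC$ consists of the sets at the generated nodes that are not expanded.

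This covers the sphere for every choice of shifts. Given $S$ with $\Delta(S,Z)=d$, apply Lemma \ref{lma:forest} to $F_j=\{\ell : S \subseteq Y_{\ell+\sigma_j}\}$. Every set along the resulting path contains $S$, and one of them belongs to $\cC$.

To choose the shifts, consider three sums over the sets $Y$ at generated nodes of depth $j$. Let $A_j$ be the sum of the masses of $H[Y] \cap \Sigma(Z,d)$, let $A'_j$ be the sum of the masses of $H[Y] \setminus \Sigma(Z,d)$, and let $T_j$ be the sum of the values $\pi[Y]$. Suppose that $\sigma_1,\ldots,\sigma_j$ are fixed and $\sigma_{j+1}$ is uniform. Each node has at most $C/(4\beta)$ children, and any distance greater than $\rho$ exceeds $d/(\alpha(\kappa+1))$. By Lemma \ref{lma:move} and \eqref{eq:close}, in each of the inequalities
\begin{equation}\label{eq:three}
A_{j+1} \leq CA_j, \qquad A'_{j+1} \leq C\eta A'_j, \qquad T_{j+1} \leq C\bigl(\eta T_j+\delta'(A_j+A'_j)\bigr)
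\end{equation}
the expectation of the left side is at most a quarter of the right side. By Markov's inequality, some shift satisfies all three. We find one by trying all $Q$ possibilities.

Initially $A_0=Q^2\mu(\Sigma(Z,d))$, $A_0+A'_0=Q^2$ and $T_0 \leq Q^2$. Induction using \eqref{eq:three} gives $A_j+A'_j \leq Q^2C^j$ and $T_j \leq Q^2C^j(\eta^j+2\delta')$. At the last level we have
\[ A_L \leq \tfrac12\Gamma\mu(\Sigma(Z,d)), \qquad A'_L \leq \tfrac12\delta^2, \qquad T_L \leq \delta^2. \]
The masses of all generated nodes sum to at most $\sum_{j \leq L} Q^2C^j \leq \Gamma$. This proves (a). It also shows that at most $\Gamma/\delta$ nodes are expanded, so the construction takes polynomial time.

A heavy member $Y$ of $\cC$ has depth $L$. Its mass outside the shell is at most $A'_L \leq \mu[Y]/2$. The heavy members therefore have total mass at most $2A_L$, which proves (b).

Finally, such a set $Y$ has $\pi[Y] \leq \delta^2<\delta\mu[Y]$. So there is a $W \in H[Y]$ whose marked partners in $H[Y]$ have mass less than $\delta$. This $W$ has an anchor, since otherwise all of $H[Y]$ would be marked partners. Its anchor satisfies (c), and we can find a suitable $Z_Y$ by testing each member of $\cZ(\delta',\rho)$.
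\end{proof}

\subsection{Covering all sets of size $k$}

It remains to choose centres without paying too much for their number. We look at how the mass of a ball about $S$ falls as its radius shrinks. If it falls slowly over some range, we can use many centres, because each is needed only for a shell of small mass. If it falls quickly, a few coarse centres suffice, and we use Lemma \ref{lma:sphere} a second time to remove the small ball left by part (c).

\begin{proof}[Proof of Theorem \ref{thm:split}]
Define the constants
\[ a=\lceil 20/\epsilon\rceil, \quad b=\lceil (a+20)/\epsilon\rceil, \quad s=\lceil (b+20)/\epsilon\rceil, \quad \alpha=3\kappa(5\kappa)^{b-a}. \]
Take $\Gamma$ and $\delta=\Gamma^{-s}$ from Lemma \ref{lma:sphere}. For $a \leq i \leq b$, put $\cZ_i=\bigcup_{\rho=0}^{k}\cZ(\Gamma^{-i},\rho)$. The number of pairs $(Z,d)$ with $Z \in \cZ_i$ and $d \in [k]$ is at most $n^2\Gamma^i \leq \Gamma^{i+2}$. The list $\cY$ has three parts, all computable in polynomial time.
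\begin{enumerate}
\item Include all members of $\cZ_a,\ldots,\cZ_b$.
\item For $a<i \leq b$, $Z \in \cZ_i$ and $d \in [k]$ with $\mu(\Sigma(Z,d)) \leq \Gamma^{1-i}$, include all members of $\cC(H,Z,d)$.
\item For $Z \in \cZ_a$, $d \in [k]$ and $Y \in \cC(H,Z,d)$, include $Y$ if $\mu[Y] \leq 2\Gamma^{-b}$. Otherwise $Y$ is heavy; in this case include $Y \cap Y'$ for every $Y' \in \cC(H[Y],Z_Y,d')$ and every integer $d'$ with $2d/\alpha \leq d' \leq k$.
\end{enumerate}

We first check that every $k$-set $S$ is covered. Let $\rho_i$ be the least nonnegative integer with $\mu(B(S,\rho_i)) \geq \Gamma^{-i}$. By Lemma \ref{lma:centres}, there is a $Z_i \in \cZ_i$ with $d_i:=\Delta(S,Z_i) \leq \kappa\rho_i$. If some $d_i$ is $0$, then $S$ appears in part 1, so assume that all are positive.

Suppose that $\rho_{i-1} \geq 5\kappa\rho_i$ for some $a<i \leq b$. Every member of $\Sigma(Z_i,d_i)$ is at distance less than $5d_i \leq \rho_{i-1}$ from $S$. By the minimality of $\rho_{i-1}$, this shell has mass less than $\Gamma^{1-i}$, and so part 2 covers $S$.

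Otherwise $\rho_a \leq (5\kappa)^{b-a}\rho_b$, which gives $\rho_b \geq 3d_a/\alpha$. Choose $Y \in \cC(H,Z_a,d_a)$ containing $S$. We may assume that $\mu[Y]>2\Gamma^{-b}$. By Lemma \ref{lma:sphere}(c), the ball $B(Z_Y,d_a/\alpha)$ has mass at least $\Gamma^{-b}$, so $\rho_b \leq \Delta(S,Z_Y)+d_a/\alpha$. Hence $d'=\Delta(S,Z_Y)$ is at least $2d_a/\alpha$, and part 3 covers $S$.

To prove \eqref{eq:split}, we bound the sum of $\mu[Y]^{1+\epsilon}$ over parts 2 and 3; the sets in part 1 have size $k$ and do not contribute. By Lemma \ref{lma:sphere}(a) and (b), one list in part 2 contributes at most $\Gamma\delta^{\epsilon}+(\Gamma^{2-i})^{1+\epsilon}$. For a fixed $i$, the total is at most
\[ \Gamma^{i+3-\epsilon s}+\Gamma^{4+2\epsilon-\epsilon i} \leq 2\Gamma^{-14}. \]
Since $2b \leq sn \leq \Gamma$, part 2 contributes at most $\Gamma^{-13}$.

In part 3, consider a set $Y$ that is replaced. The shell $\Sigma(Z_Y,d')$ is disjoint from $B(Z_Y,d/\alpha)$, so it contains at most a proportion $\delta/\mu[Y]$ of $H[Y]$. Apply Lemma \ref{lma:sphere}(b) to the family $H[Y]$. Whether or not $Y'$ is heavy for this family, we obtain $\mu[Y \cap Y'] \leq \Gamma\delta \leq \Gamma^{-b}$. Thus every set in part 3 has mass at most $2\Gamma^{-b}$. By two applications of Lemma \ref{lma:sphere}(a), the masses of the sets arising from one pair $(Z,d)$ sum to at most $n\Gamma^2 \leq \Gamma^3$. Part 3 therefore contributes at most
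\[ \Gamma^{a+2}\cdot\Gamma^3\cdot 2\Gamma^{-\epsilon b} \leq 2\Gamma^{-15}. \]
The two contributions sum to less than $1/2$.
\end{proof}

\section{Enumeration with fpt delay}
\label{sec:delay}

Both algorithms in this section start from colour coding \cite{AYZ}, as does the algorithm of Meeks. A family of colourings $f:U \to [k]$ is \emph{$k$-perfect} if each $k$-set is \emph{colourful}, meaning that it receives all $k$ colours, under at least one of them. Naor, Schulman and Srinivasan \cite{NSS} construct such a family $\mathcal F$ of size $e^{k+o(k)}\log n$ in time $e^{k+o(k)}n^{O(1)}$.

\subsection{Single-exponential delay}

We use the search tree of \cite{Meeks}, which halves every colour class at random. As in Section \ref{sec:algorithm}, it is enough to make each choice well for the witnesses already found.

\begin{proof}[Proof of Theorem \ref{thm:delay}(a)]
Query $U$, and stop if it contains no witness. Put $\ell=\lceil\log_2 n\rceil$, and start a stack with the triples $(U,f,\ell)$ for $f \in \mathcal F$. Let $H$ be the set of witnesses found so far. We store the list $H[X]$ with each pending triple $(X,f,h)$.

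When $(X,f,h)$ is popped with $H[X]=\emptyset$, query $X$. Discard the triple if the answer is 0. Otherwise extract a witness from $X$ with $O(k\log n)$ calls \cite{BKK}, and add this new witness to $H$. If the triple has not been discarded and $h>0$, divide each colour class of $X$ into two halves. Then push $(Y,f,h-1)$ for each of the $2^k$ sets $Y$ formed by taking one half of every class.

To choose the halves, pair up the elements of each class, leaving at most one over. Toss a fair coin for each pair to decide which of its elements goes to which half, and another to place any leftover element. For any $w \geq 0$ elements of a class, the expected number of halves containing all of them is at most $2^{1-w}$. So a $k$-set with $w_i$ elements of colour $i$ lies in at most $\prod_i 2^{1-w_i}=1$ children in expectation; this is the calculation in \cite{Meeks}. The conditional expectations given some of the coins are products over the classes and are easily computed. We can therefore fix the coins one by one so that $\sum_Y |H[Y]| \leq |H[X]|$.

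A witness $W$ that is colourful under $f$ passes from each triple $(X,f,h)$ containing it to one of the children. When $h=0$, every class has at most one element, so $X=W$. Hence every witness is found.

At most $|\mathcal F|+2^k\ell$ triples are pending at any time. The potential $\sum h\,|H[X]|$, taken over these triples, rises by at most $\ell(|\mathcal F|+2^k\ell)=e^{k+o(k)}\log^2 n$ for each new witness. It falls by at least $|H[X]| \geq 1$ when $X$ is divided. So there are at most $e^{k+o(k)}\log^2 n \cdot N$ divisions, each creating $2^k$ triples, and the bound on oracle calls follows.

Dividing $X$ takes time $2^{O(k)}n^{O(1)}|H[X]|$. The same potential thus gives a computable $T=2^{O(k)}n^{O(1)}$ such that, for every $i$, after $iT$ steps we have found $i$ witnesses or halted. Placing the witnesses in a queue and releasing one every $T$ steps gives the required delay.
\end{proof}

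\subsection{Polynomial space}

To avoid storing witnesses, we construct a fixed search tree in which \emph{every} $k$-set lies in few nodes. Let $\Nm(x)=x^{1+q+\cdots+q^{k-1}}$ be the norm from $\FF_{q^k}$ to $\FF_q$. We use the bound of Koll\'ar, R\'onyai and Szab\'o that underlies their norm graphs.

\begin{thm}[\cite{KRS}]\label{thm:norm}
If $a_1,\ldots,a_k \in \FF_{q^k}$ are distinct and $y_1,\ldots,y_k \in \FF_q$, then at most $k!$ elements $x \in \FF_{q^k}$ satisfy $\Nm(x+a_i)=y_i$ for all $i$.
\end{thm}

\begin{lma}\label{lma:tree}
There is a rooted tree of depth at most $k+1$ whose nodes carry subsets of $U$, with $U$ at the root and each set contained in that of its parent, such that for some $\Lambda=k^{O(k^2)}n^{O(1)}$:
\begin{enumerate}
\item every $k$-set is the set of some node;
\item every node has at most $\Lambda$ children, and every $k$-set is contained in the sets of at most $\Lambda$ nodes.
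\end{enumerate}
Nodes have descriptions of polynomial length, and the children of a node can be generated in time $\Lambda n^{O(1)}$ and polynomial space.
\end{lma}
\begin{proof}
Let $q$ be the least power of two with $q^k \geq n$, so that $q^k \leq 2^kn$. Regard $U$ as a subset of $\FF_{q^k}$. Identify this field with $\FF_q^k$ as a set, and order it cyclically. As colourings, use all compositions of a Carter--Wegman map $U \to \ZZ_{k^2}$ with an arbitrary map $\ZZ_{k^2} \to [k]$. On each $k$-set some Carter--Wegman map is injective, so these $O(k^{k^2}n^2)$ colourings form a $k$-perfect family.

For $1 \leq j \leq k$, a node of depth $j$ is a tuple $(f;b_1,\ldots,b_j)$, where $f$ is a colouring and each $b_i$ lies in $\FF_q^k$. Its parent is obtained by dropping $b_j$, or is the root if $j=1$. Put $a_1=0$. For $i<k$, let $a_{i+1}$ be the first field element at or after $b_i$ that is not among $a_1,\ldots,a_i$. The set of the node is
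\[ \{u \in U : \Nm(u+a_i)=b_i(f(u)) \text{ for all } i \leq j\}, \]
where $b_i(c)$ denotes coordinate $c$ of $b_i$. By Theorem \ref{thm:norm}, a set at depth $k$ has at most $k!$ elements of each colour. Its children are its $k$-subsets, of which there are at most $(k\cdot k!)^k$.

If $W$ is colourful under $f$, we can choose $b_1,\ldots,b_k$ in turn so that all elements of $W$ satisfy the equations. This proves the first property.

For the second, fix $f$, a depth $j\leq k$ and any $k$-set $W$, and count the nodes containing $W$ backwards. There are $q^k$ choices for $b_j$. Given $b_i$, Theorem \ref{thm:norm}, applied to the $k$ distinct elements of $W$, leaves at most $k!$ choices for $a_i$. Given $a_i$, there are at most $k$ choices for $b_{i-1}$, since fewer than $k$ elements were skipped in the cyclic order. So there are at most $q^k(k \cdot k!)^{j-1}$ such nodes. Each node of depth $k$ has at most one child containing $W$. Summing over $f$ and the depths gives the bound. The algorithmic assertions follow directly from the construction.
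\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delay}(b)]
We use reverse search \cite{AF}, assuming after one query that $N \geq 1$. For each node $\nu$ whose set contains a witness, let $w(\nu)$ be the witness obtained from that set by a fixed deterministic extraction procedure. Order the nodes by depth and then lexicographically. The \emph{home} of a witness $W$ is the first node $\nu$ with $w(\nu)=W$. It exists by Lemma \ref{lma:tree}. We can find it in time $\Lambda^2n^{O(1)}$ and polynomial space, by traversing the subtree of nodes whose sets contain $W$.

If the home of $W$ is not the root, let $\nu$ be its parent, and declare $w(\nu)$ to be the \emph{predecessor} of $W$. The home of the predecessor has smaller depth than the home of $W$. This relation therefore arranges all witnesses in a rooted tree of depth at most $k+1$.

To generate the successors of $W$, traverse the nodes whose sets contain $W$. For each such node $\nu$ with $w(\nu)=W$, and each child $\nu'$ of $\nu$ that contains a witness, return $w(\nu')$ if $\nu'$ is its home. This produces each successor exactly once, in total time $\Lambda^{O(1)}n^{O(1)}$ and polynomial space.

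Traverse the tree of witnesses depth first, outputting each witness on arrival. At most $k+2$ successor generators are active at once, and between outputs we resume each of them at most once. The bounds on delay and space follow.
\end{proof}

\section{Application to counting}
\label{sec:counting}

Meeks \cite[Theorem 6.1]{Meeks} uses her algorithm to count the witnesses, with a small probability of error, provided that there are at most $M$ of them. The overhead is exponential in $k$. Stopping the algorithm of Theorem \ref{thm:main} after $M+1$ outputs removes both the error and this overhead, at the price of a factor $M^\epsilon$.

\begin{cor}
Fix $\epsilon>0$. Given an inclusion oracle and an integer $M \geq 1$, a deterministic algorithm returns $N$ if $N \leq M$, and reports that $N>M$ otherwise, in time $M^{1+\epsilon}n^{O(1)}$ and polynomial space.
\end{cor}

Our results also apply to an oracle that errs independently with probability at most $1/3$ on each call. When all answers are correct, the algorithm of Theorem \ref{thm:main} makes $2^{O(n)}$ calls. Replace each by the majority of $O(n+\log(1/\delta))$ calls. By a Chernoff bound and a union bound, with probability at least $1-\delta$ the whole execution agrees with the error-free one, so that the list or count is exactly right.

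\section{Conclusions and open problems}

An inclusion oracle suffices to list witnesses of any common size deterministically, in polynomial space and in time almost linear in their number. It also suffices for deterministic fpt delay.

The natural remaining question is whether Theorem \ref{thm:main} holds with $\epsilon=0$, which would give deterministic polynomial delay for every $k$. We obtain polynomial delay when $k=O(\log n)$, and when $N$ is polynomial in $n$, but not in general. Our splitting theorem controls the sum of the $(1+\epsilon)^{th}$ powers of the numbers of known witnesses. It allows their plain sum to grow at each level of the search, and these losses accumulate.

The exponent $c$ in Theorem \ref{thm:main} grows rapidly as $\epsilon$ decreases, and we have not tried to make it practical. It would be interesting to make $c$ independent of $\epsilon$. It is also open whether one algorithm can combine the single-exponential delay of Theorem \ref{thm:delay}(a) with the polynomial space of Theorem \ref{thm:delay}(b).

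\end{document}
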